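\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cp}{\mathbin{\square}}

\title{A partition-free proof of Zerbib's bound for Vizing's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zerbib's inequality
$\gamma(G\cp H)\ge\frac12\gamma(G)\gamma(H)+\frac12\max\{\gamma(G),\gamma(H)\}$.
It does not use the Clark--Suen partition. We move each vertex of a dominating set by at most one step, and then estimate the size of a single set from above and from below. The moves can be chosen freely, and a good choice gives a stronger inequality.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite, simple and nonempty. A vertex \emph{dominates} itself and its neighbours, and $N_G[x]$ is the set of vertices that $x$ dominates in $G$. The domination number $\gamma(G)$ is the least size of a set that dominates every vertex. The Cartesian product $G\cp H$ has vertex set $V(G)\times V(H)$. Each \emph{row} $V(G)\times\{y\}$ induces a copy of $G$, each \emph{column} $\{x\}\times V(H)$ induces a copy of $H$, and there are no other edges.

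Vizing \cite{V} conjectured that $\gamma(G\cp H)\ge\gamma(G)\gamma(H)$. Clark and Suen \cite{CS} proved the lower bound $\frac12\gamma(G)\gamma(H)$. Suen and Tarr \cite{ST} added the term $\frac12\min\{\gamma(G),\gamma(H)\}$, and Zerbib replaced the minimum by the maximum.

\begin{theorem}[Zerbib \cite{Z}]\label{main}
For all graphs $G$ and $H$,
\[
\gamma(G\cp H)\ge\tfrac12\gamma(G)\gamma(H)+\tfrac12\max\{\gamma(G),\gamma(H)\}.
\]
\end{theorem}

The simplest earlier proof that I know is Zerbib's own. Following Clark and Suen, it partitions $V(G)$ into subsets of closed neighbourhoods. This cuts every row into cells, and the proof double counts the cells that are dominated from within their row. Bre\v{s}ar, Kuenzel and Rall \cite{BKR} extended the theorem to digraphs by colouring the same cells.

In 2026, Steiner \cite{S} improved the Clark--Suen constant from $1/2$ to $(5+\sqrt{73})/24$, and Aliabadi and Krop \cite{AK} improved it to $2/3$. The $2/3$ bound implies Theorem~\ref{main} when both domination numbers are at least $3$. Both of these proofs add packing estimates to the cell argument, so they do not give a simpler route to Theorem~\ref{main}.

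\subsection*{What is new}
The main contribution is the proof of Theorem~\ref{main} in Section~\ref{proof}. It is self-contained and needs no partition, no cells and no lemmas. Section~\ref{compare} compares it with the earlier arguments and credits the ideas it retains.

Dropping the partition also leaves a free choice at each vertex of the dominating set. In Section~\ref{extra} we use this freedom to prove the following strengthening, which appears to be new. It is not needed for Theorem~\ref{main}.

\begin{theorem}\label{strong}
If a dominating set $D$ of $G\cp H$ meets $r$ rows, then $2|D|\ge\gamma(G)\gamma(H)+r$. Consequently, with $\nu=\min\{|V(G)|,|V(H)|\}$,
\[
\gamma(G\cp H)\ge\tfrac12\gamma(G)\gamma(H)+\tfrac12\max\{\gamma(G),\gamma(H),\nu\}.
\]
\end{theorem}

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $D$ be a minimum dominating set of $G\cp H$. Its projection to $G$ dominates $G$. Let $U$ be a smallest subset of this projection that dominates $G$, and put $k=|U|\ge\gamma(G)$ and $n=|V(H)|$.

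\emph{Push} $D$ into $U\times V(H)$: vertices already there stay in place, and every other vertex moves along its row to any neighbour in $U\times V(H)$. Call the resulting set $D'$, so $|D'|\le|D|$. Let
\[
A=\bigcup_{(u,z)\in D'}\{u\}\times N_H[z]
\]
be the set that $D'$ dominates along columns.

\medskip\noindent\emph{Columns.}
Adding to $D'$ the $kn-|A|$ vertices of $U\times V(H)$ outside $A$ gives a dominating set in each of the $k$ columns over $U$. Hence
\begin{equation}\label{col}
k\gamma(H)\le |D|+kn-|A|.
\end{equation}

\noindent\emph{Rows.}
The set $A\cup D$ meets every row in a dominating set of that row. Indeed, if $(x,y)$ is not dominated by a vertex of $D$ in its row, then $(x,z)\in D$ for some neighbour $z$ of $y$. The push takes $(x,z)$ to some $(u,z)$ with $u\in N_G[x]$, so $(u,y)$ lies in $A$ and dominates $(x,y)$.

Since $A\cup D$ and $D$ have the same projection to $G$, the choice of $U$ shows that $A\cup D$ has at least $k$ vertices in every row. Also, each of the $k$ columns over $U$ contains a vertex of $D$, which stays in place and so lies in $A$. Hence
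\begin{equation}\label{row}
kn\le|A\cup D|\le|A|+|D|-k.
\end{equation}

Adding \eqref{col} and \eqref{row} gives
\[
2|D|\ge k\gamma(H)+k\ge\gamma(G)\gamma(H)+\gamma(G).
\]
The same holds with $G$ and $H$ interchanged. \qed

\section{Comparison with earlier arguments}\label{compare}

Two ideas are retained from the earlier proofs. The choice of $U$ inside the projection of $D$ is Zerbib's \cite{Z}. Completing a set to a dominating set of $H$, and bounding the cost by the minimality of a dominating set of $G$, goes back to Clark and Suen \cite{CS}. The push is related to the labellings of Krop \cite{K} and Krop and Wolff \cite{KW}. To prove different bounds, they give each vertex of $D$ a set of labels from a dominating set of $G$, and refine these sets in several rounds. Here one arbitrary choice per vertex suffices.

Zerbib's proof constructs a partition of $V(G)$, the induced partition of $D$, two families of projections to $H$, and the set of cells dominated within their row. It relates these cells to the projections, counts them by parts and by rows, and bounds the second count by an exchange argument. In Section~\ref{proof}, the only sets constructed after $U$ are $D'$ and $A$. The cell argument is replaced by one observation: a step along a row commutes with a step along a column, so $A\cup D$ dominates every row.

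The partition is not hidden in the push. A partition corresponds to the special case in which all vertices of $D$ in one column are sent to the same column. The proof shows that this consistency is unnecessary. The next section depends on being able to redirect a single vertex.

\begin{remark}
The proof works unchanged for digraphs, where a vertex dominates itself and its out-neighbours. Push each vertex outside $U\times V(H)$ to a vertex of $U\times V(H)$ that dominates it, and read $N_H[z]$ as the closed out-neighbourhood and $N_G[x]$ as the closed in-neighbourhood. This recovers the digraph inequality of \cite{BKR}, which is shown there to be sharp.
\end{remark}

\section{Choosing the push: proof of Theorem~\ref{strong}}\label{extra}

Let $D$ be a dominating set of $G\cp H$ that meets $r$ rows. This time let $U$ be \emph{any} minimum dominating set of $G$, and put $k=|U|=\gamma(G)$ and $n=|V(H)|$.

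Push $D$ into $U\times V(H)$ as before, and write $d'$ for the image of $d\in D$. A \emph{conflict} is a pair $\{d,e\}\subseteq D$ such that $d'$ and $e'$ are adjacent vertices of one column. Choose a push with the fewest conflicts, and define $D'$ and $A$ as before. Vertices of $D$ in $U\times V(H)$ stay in place, so they lie in $A$.

Inequality \eqref{col} still holds. The first paragraph of the row argument also still applies, and it proves the following slightly more precise statement.
\begin{itemize}
\item[$(*)$] Every row $R$ is dominated by $D\cap R$ together with those vertices of $A\cap R$ that have a neighbour in $D'$ in their own column.
\end{itemize}
In particular, $|(A\cup D)\cap R|\ge k$ for every row $R$. We claim that
\begin{equation}\label{gain}
|A\cap R|+|D\cap R|\ge k+1\qquad\text{whenever $R$ meets $D$.}
\end{equation}

Suppose that \eqref{gain} fails for a row $R$ meeting $D$. Then $A\cap R$ and $D\cap R$ are disjoint, and their union has exactly $k$ vertices. Thus $|A\cap R|<k$, so some vertex $w\in R\cap(U\times V(H))$ is not in $A$.

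Let $d\in D$ dominate $w$. If $d$ were in the column of $w$, it would stay in place and $w$ would lie in $A$. So $d$ is a neighbour of $w$ in $R$. By disjointness $d\notin A$, and hence $d\notin U\times V(H)$. We may therefore push $d$ to $w$ instead of $d'$, leaving all other moves unchanged.

Since $w\notin A$, the vertex $d$ would then be in no conflict. By the choice of the push, $d$ is already in no conflict. That is, $d'$ has no neighbour in $D'$ in its column. Moreover $d'\in A\cap R$, so $d'\notin D$. By $(*)$, the $k-1$ vertices of $((A\cup D)\cap R)\setminus\{d'\}$ dominate $R$. This contradicts $k=\gamma(G)$ and proves \eqref{gain}.

Summing over all rows gives $kn+r\le|A|+|D|$. Adding \eqref{col}, we obtain
\[
2|D|\ge\gamma(G)\gamma(H)+r.
\]

By symmetry, the same inequality holds when $r$ is the number of columns that meet $D$. Both projections of $D$ are dominating sets, so $D$ meets at least $\gamma(H)$ rows and at least $\gamma(G)$ columns. Finally, $D$ meets every row or every column, since a missed row and a missed column would cross in an undominated vertex. (This is the observation behind the bound $\gamma(G\cp H)\ge\nu$ of El-Zahar and Pareek \cite{EP}.) Taking $D$ of minimum size completes the proof. \qed

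\medskip

For $G=H=P_4$, Theorem~\ref{main} gives $3$, while Theorem~\ref{strong} gives the exact value $4$. In general, the bound in Theorem~\ref{strong} exceeds both $\frac23\gamma(G)\gamma(H)$ and $\nu$ whenever
$\frac13\gamma(G)\gamma(H)<\nu<\gamma(G)\gamma(H)$.
It does not improve the universal constant $2/3$.

\end{document}
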